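\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\hypersetup{hidelinks}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\tp}{\mathsf T}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

\title[Extremal spaces with bounded-rank commutators]
{A short classification of extremal matrix spaces with bounded-rank commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

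\begin{abstract}
Let $\cV$ be a linear space of complex $n\times n$ matrices whose commutators
have rank at most $k$, where $0\leq k<n$. Omladi\v{c}, Radjavi, and \v{S}ivic
showed that $\dim\cV\leq nk+\lfloor(n-k)^2/4\rfloor+1$, and Zhang recently
confirmed their conjectured description of the spaces attaining this bound.
We give a short proof of both results. A count along the diagonals of a
Borel-fixed limit of $\cV$ gives the bound. In the equality case it also gives,
up to transposition, a matrix $A\in\cV$ with $k$ simple eigenvalues for which
the space $[A,\cV]$ reveals a common invariant $k$-dimensional subspace. No
tangent space is computed, and the only theorems quoted are Schur's theorem on
commuting matrices and the Borel fixed-point theorem.
\end{abstract}

\maketitle

\section{Introduction}

How large can a linear subspace $\cV\subseteq M_n(\C)$ be if
\begin{equation}\label{eq:rank}
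\rank[S,T]\leq k\qquad(S,T\in\cV),
\end{equation}
and which subspaces are largest? For $k=0$ both questions were answered by
Schur \cite{Schur}. Omladi\v{c}, Radjavi, and \v{S}ivic \cite{ORS} answered
the first for all $0\leq k<n$ and proposed an answer to the second
\cite[Conjecture~5]{ORS}. They verified it for $k=1$, for $k=n-1$, and for
algebras. Zhang settled the case $(n,k)=(6,2)$ in \cite{Zhang62} and the whole
conjecture in \cite{Zhang}.

We follow the notation of \cite{Zhang} and write
\[
m=n-k,\qquad s_m=\left\lfloor\frac{m^2}{4}\right\rfloor+1,\qquad
d_{n,k}=nk+s_m.
\]
Matrix units are denoted by $E_{ij}$, and
$\cV^\tp=\{S^\tp:S\in\cV\}$. For $a,b\geq1$, let
\[
\cC_{a,b}=\left\{
\begin{pmatrix}\lambda I_a&D\\0&\lambda I_b\end{pmatrix}:
\lambda\in\C,\ D\in M_{a\times b}(\C)\right\}.
\]
Schur's theorem, completed by the small cases listed in
\cite[Section~1]{ORS}, reads as follows.

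\begin{theorem}[Schur]\label{thm:schur}
A commuting subspace of $M_m(\C)$ has dimension at most $s_m$. One of
dimension $s_m$ is similar to one of the following spaces:
\begin{enumerate}
\item $\cC_{a,b}$, where $m\geq2$, $a+b=m$, and $|a-b|\leq1$;
\item the diagonal algebra, where $m\leq3$;
\item $\C[E_{12}+E_{33}]$ or $\C[E_{12}+E_{23}]$, where $m=3$.
\end{enumerate}
\end{theorem}

For a subspace $\cC\subseteq M_m(\C)$, set
\[
\cV(\cC)=\left\{
\begin{pmatrix}X&Y\\0&C\end{pmatrix}:
X\in M_k(\C),\ Y\in M_{k\times m}(\C),\ C\in\cC\right\}.
\]
If $\cC$ is commuting, then $\cV(\cC)$ satisfies \eqref{eq:rank}. Our purpose
is to give a short proof of the next theorem. Its inequality is due to
Omladi\v{c}, Radjavi, and \v{S}ivic, and its equality statement is
\cite[Theorem~1.3]{Zhang}.

\begin{theorem}[Bound and equality cases]\label{thm:main}
Let $0\leq k<n$, and let $\cV\subseteq M_n(\C)$ be a linear subspace
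satisfying \eqref{eq:rank}. Then $\dim\cV\leq d_{n,k}$. If
$\dim\cV=d_{n,k}$, then $\cV$ or $\cV^\tp$ is similar to $\cV(\cC)$, where
$\cC$ is one of the spaces listed in Theorem~\ref{thm:schur}.
\end{theorem}

The proof in \cite{Zhang} starts from the classification of extremal
Borel-fixed spaces in \cite[Proposition~11]{ORS}. It computes the Zariski
tangent space of the set of all extremal spaces at these points, and then
identifies the irreducible components through them. The cases $m\geq4$ and
$m\in\{2,3\}$ are treated separately, and the cases $k=1$ and $k=n-1$ are
taken from \cite{ORS}. The proof below quotes no result of either paper. It
replaces the deformation theory by one lemma on matrices of bounded rank,
valid for all $1\leq k<n$.

Several ingredients have earlier sources. The passage to a Borel-fixed space
is the method of Draisma, Kraft, and Kuttler \cite{DKK}, brought to this
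problem in \cite{ORS} and also used in \cite{Zhang}. Lemma~\ref{lem:rules} is
essentially \cite[Lemma~9]{ORS}, and the commutator \eqref{eq:lower} comes
from the proof of \cite[Proposition~10]{ORS}. The space $[A,\cV]$, for $A$
with $n$ distinct eigenvalues, was used for $k=n-1$ in
\cite[Theorem~2]{ORS}. Lemma~\ref{lem:rows} is in the spirit of Flanders's
work on spaces of bounded rank \cite{Flanders} and of de Seguins Pazzis's
results on range-compatible maps \cite{dSP}. What we add is the count along
superdiagonals in Proposition~\ref{prop:count}, which replaces the induction
in \cite{ORS}, and the passage from the limit back to $\cV$ through
Proposition~\ref{prop:triangular}.

Section~\ref{sec:borel} shows that an extremal Borel-fixed space contains $k$
full rows or $k$ full columns. Section~\ref{sec:admissible} isolates an open
condition, implied by the presence of $k$ full rows, that forces a block
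triangular form. Section~\ref{sec:proof} combines the two to prove
Theorem~\ref{thm:main}. Section~\ref{sec:components}, which is not needed for
that proof, recovers Zhang's description of the irreducible components as a
corollary.

\section{Borel-fixed spaces}\label{sec:borel}

Throughout this section, $\cW\subseteq M_n(\C)$ is a linear subspace that is
stable under conjugation by all invertible upper-triangular matrices. We write
$\cW_0$ for the space of diagonal matrices in $\cW$.

\subsection{Matrix units}

\begin{lemma}\label{lem:rules}
The space $\cW$ is spanned by $\cW_0$ and the units $E_{ij}$, $i\neq j$, that
it contains. Moreover:
\begin{enumerate}
\item[(a)] If $E_{ij}\in\cW$ with $i\neq j$, then $E_{pq}\in\cW$ whenever
$p\leq i$, $q\geq j$, and $p\neq q$.
\item[(b)] If $D\in\cW_0$ and $D_{jj}\neq D_{j+1,j+1}$, then
$E_{j,j+1}\in\cW$.
\item[(c)] If $E_{ij}\in\cW$ with $i>j$, then $E_{jj}-E_{ii}\in\cW$.
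\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal torus acts on the off-diagonal units by distinct nontrivial
characters, which gives the first assertion. Differentiating conjugation by
$I+tE_{pq}$ shows that $[E_{pq},\cW]\subseteq\cW$ for $p<q$. This gives (b)
and (c). It also lets us move an off-diagonal unit of $\cW$ upward in its
column, or to the right in its row, to any off-diagonal position. At most two
such moves, through $(p,j)$ or through $(i,q)$, prove (a) unless
$(p,q)=(j,i)$. In that case $j<i$, and
$[E_{ji},[E_{ji},E_{ij}]]=-2E_{ji}$.
\end{proof}

\subsection{Counting along diagonals}

\begin{proposition}\label{prop:count}
Let $0\leq k<n$, and suppose that $\cW$ satisfies \eqref{eq:rank}. Then
$\dim\cW\leq d_{n,k}$. If equality holds and $k\geq1$, then $\cW$ contains
either all matrices supported in the first $k$ rows or all matrices supported
in the last $k$ columns.
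\end{proposition}

\begin{proof}
\emph{Above the diagonal.} Fix $1\leq h<n$, and let $i_1<\dots<i_N$ be the
indices $i$ with $E_{i,i+h}\in\cW$. We claim that
\begin{equation}\label{eq:upper}
N\leq\min(k+h,\,n-h).
\end{equation}
Clearly $N\leq n-h$, and we may assume $N>h$. Extend the sequence by
$i_{N+t}=i_N+t$ for $1\leq t\leq h$; these indices are at most $n$. For
$1\leq t\leq N$ we have $i_{t+h}\geq i_t+h$, so
$G_t=E_{i_t,i_{t+h}}$ lies in $\cW$ by Lemma~\ref{lem:rules}(a). The
commutator
\[
\Bigl[\,\sum_{t=1}^N G_t,\ \sum_{t=1}^N tG_t\Bigr]
=h\sum_{t=1}^{N-h}E_{i_t,i_{t+2h}}
\]
has rank $N-h$. This proves \eqref{eq:upper}.

\emph{On the diagonal.} Let $J$ be the set of those $j$ for which
$D_{jj}\neq D_{j+1,j+1}$ for some $D\in\cW_0$. A generic $D\in\cW_0$ has this
property for all $j\in J$ at once. The matrix $\sum_{j\in J}E_{j,j+1}$ lies
in $\cW$ by Lemma~\ref{lem:rules}(b), and its commutator with $D$ has rank
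$|J|$. Hence $|J|\leq k$. Cutting between $j$ and $j+1$ for each $j\in J$
divides $\{1,\dots,n\}$ into $|J|+1$ intervals, which we call \emph{cells}.
The diagonal of each element of $\cW_0$ is constant on each cell, so
\begin{equation}\label{eq:diagonal}
\dim\cW_0\leq|J|+1\leq k+1.
\end{equation}

\emph{Below the diagonal.} Let $K=\{j:E_{j+1,j}\in\cW\}$ and
$L=K\cup(K+1)$. By Lemma~\ref{lem:rules}(a), $E_{j,j+1}\in\cW$ for $j\in K$.
The nonzero entries of
\begin{equation}\label{eq:lower}
\Bigl[\,\sum_{j\in K}E_{j,j+1},\ \sum_{j\in K}jE_{j+1,j}\Bigr]
=\sum_{j\in K}j\,(E_{jj}-E_{j+1,j+1})
\end{equation}
are exactly the diagonal entries indexed by $L$, so $|L|\leq k$. By
Lemma~\ref{lem:rules}(a) again,
\begin{equation}\label{eq:interval}
E_{ij}\in\cW,\ i>j\quad\Longrightarrow\quad\{j,j+1,\dots,i\}\subseteq L.
\end{equation}
Thus $\cW$ contains at most $\binom k2$ units below the diagonal.

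\emph{The total.} The right side of \eqref{eq:upper} equals $k+\min(h,m-h)$
for $h<m$ and $n-h$ for $h\geq m$. Adding the three estimates gives
\[
\dim\cW\leq
\left(k(m-1)+\left\lfloor\frac{m^2}4\right\rfloor+\binom{k+1}2\right)
+(k+1)+\binom k2=d_{n,k}.
\]

\emph{Equality.} Suppose that $\dim\cW=d_{n,k}$ and $k\geq1$. Then every
estimate above is attained. By \eqref{eq:diagonal} there are $k+1$ cells, and
$\cW_0$ consists of all diagonal matrices that are constant on cells.

If $k=1$, write $J=\{p\}$. Then $D=E_{11}+\dots+E_{pp}$ lies in $\cW$. By
Lemma~\ref{lem:rules}(a) and~(b), so does every $X$ supported in the
upper-right $p\times(n-p)$ block. Since $[D,X]=X$, we get $\min(p,n-p)=1$. So
$\cW$ contains the whole first row (if $p=1$) or the whole last column (if
$p=n-1$).

If $k\geq2$, then $\cW$ contains $\binom k2$ units below the diagonal. Hence
$|L|=k$, and $E_{ij}\in\cW$ for all $i>j$ in $L$. By \eqref{eq:interval}, $L$
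is an interval. By Lemma~\ref{lem:rules}(c), each element of $L$ is a cell by
itself; in particular $E_{ii}\in\cW$ for $i\in L$. Only one cell remains, so
the complement of $L$ is also an interval. Therefore $L=\{1,\dots,k\}$ or
$L=\{m+1,\dots,n\}$. Applying Lemma~\ref{lem:rules}(a) to $E_{k1}$ or to
$E_{n,m+1}$, respectively, completes the proof.
\end{proof}

\section{\texorpdfstring{The spaces $[A,\cV]$}{The spaces [A,V]}}
\label{sec:admissible}

Throughout this section, $1\leq k<n$. We write $r_i(M)$ for the $i$th row of
a matrix $M$, and $H_i$ for the hyperplane of row vectors whose $i$th
coordinate is zero.

\subsection{A lemma on rows}

\begin{lemma}\label{lem:rows}
Let $\cU\subseteq M_n(\C)$ be a linear space of matrices of trace zero and
rank at most $k$. Suppose that the image of $\cU$ under
$M\mapsto(r_1(M),\dots,r_k(M))$ is $H_1\times\dots\times H_k$. Then the last
$m$ rows of every $M\in\cU$ are zero.
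\end{lemma}

\begin{proof}
For $i\leq k$, let $\cU_i$ consist of those $M\in\cU$ with $r_l(M)=0$ for all
$l\leq k$, $l\neq i$. Then $r_i(\cU_i)=H_i$ and $\cU=\cU_1+\dots+\cU_k$. It
suffices to fix $i$ and show that $\im M\subseteq\C e_i$ for all
$M\in\cU_i$. Below, $l$ ranges over $\{1,\dots,k\}\setminus\{i\}$.

We first show that the matrices in $\cU_i$ have rank at most one. Otherwise a
generic $M\in\cU_i$ satisfies
\[
\rank M\geq2,\qquad r_i(M)\neq0,\qquad r_i(M)\notin H_l\ \text{ for all }l,
\]
since each condition defines a nonempty Zariski-open subset of $\cU_i$. Pick
$j>k$ such that $r_i(M)$ and $r_j(M)$ are independent. Extend this pair to
$k+1$ independent vectors by choosing vectors $v_l\in H_l$ one at a time. This
is possible: before each choice, the current span has dimension at most
$k\leq\dim H_l$ and contains $r_i(M)\notin H_l$, so it does not contain $H_l$.
Now take $M'\in\cU$ with $r_i(M')=0$ and $r_l(M')=v_l$ for all $l$. Among the
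rows of $M+tM'$ are the $k+1$ vectors
\[
r_i(M),\qquad r_j(M)+t\,r_j(M'),\qquad tv_l.
\]
They are independent for small $t\neq0$, contrary to the rank bound.

Thus a nonzero $M\in\cU_i$ has the form $M=xv$, with $x$ a column and $v$ a
row, and $vx=\operatorname{tr}M=0$. Let $0\neq w\in H_i$. Some element of
$\cU_i$ has $i$th row $w$. It has the form $yw$ with $y\neq0$, and $wy=0$.
Since $xv+yw$ has rank at most one, either $w$ is a multiple of $v$ or $x$ is
a multiple of $y$. In both cases $wx=0$. So $H_i$ annihilates $x$, that is,
$x\in\C e_i$.
\end{proof}

\subsection{Admissible elements}

Let $\cV\subseteq M_n(\C)$ be a linear subspace. Call $A\in\cV$
\emph{admissible for $\cV$} if $A$ has $k$ distinct, algebraically simple
eigenvalues $\lambda_1,\dots,\lambda_k$, with left eigenvectors
$f_1,\dots,f_k$, such that the map
\begin{equation}\label{eq:onto}
\cV\longrightarrow M_{k\times n}(\C),\qquad
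S\longmapsto\begin{pmatrix}f_1S\\ \vdots\\ f_kS\end{pmatrix},
\end{equation}
is surjective.

This property is preserved when $\cV$ and $A$ are conjugated simultaneously.
It is also \emph{open} in the Euclidean topology: if $\cV'$ is close to $\cV$
in the Grassmannian and $A'\in\cV'$ is close to $A$, then $A'$ is admissible
for $\cV'$, by means of its eigenvalues near $\lambda_1,\dots,\lambda_k$.
Indeed, simple eigenvalues and their suitably normalized eigenvectors vary
continuously, and a surjective linear map stays surjective under small
perturbations.

\begin{proposition}\label{prop:triangular}
Suppose that $\cV$ satisfies \eqref{eq:rank} and has an admissible element.
Then $\cV$ is similar to a subspace of $\cV(\cC)$ for some commuting subspace
$\cC\subseteq M_m(\C)$.
\end{proposition}

\begin{proof}
Let $A$ be admissible, and let $\cE$ be the span of its right eigenvectors
for $\lambda_1,\dots,\lambda_k$. After a similarity,
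\[
A=\begin{pmatrix}\Lambda&0\\0&A_2\end{pmatrix},\qquad
\Lambda=\diag(\lambda_1,\dots,\lambda_k),
\]
where no $\lambda_i$ is an eigenvalue of $A_2$. Now $\cE$ is spanned by
$e_1,\dots,e_k$, and \eqref{eq:onto} says that the first $k$ rows of
$S\in\cV$ can be prescribed freely. For $i\leq k$,
\[
r_i([A,S])=r_i(S)(\lambda_iI-A),
\]
and the row space of $\lambda_iI-A$ is $H_i$. Hence
Lemma~\ref{lem:rows} applies to $\cU=\{[A,S]:S\in\cV\}$ and gives
\begin{equation}\label{eq:image}
\im[A,S]\subseteq\cE\qquad(S\in\cV).
\end{equation}
In particular, the lower-left block $S_{21}$ of $S$ satisfies
$A_2S_{21}=S_{21}\Lambda$. The $i$th column of $S_{21}$ is therefore killed by
the invertible matrix $A_2-\lambda_iI$, and $S_{21}=0$. So all elements of
$\cV$ are block upper triangular.

Let $B\in\cV$ be close to $A$. By openness, $B$ is admissible by means of its
eigenvalues near $\lambda_1,\dots,\lambda_k$. These are the eigenvalues of its
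upper-left block, so the corresponding right eigenvectors span the same space
$\cE$. Applying \eqref{eq:image} to $B$ gives $\im[B,S]\subseteq\cE$ for all
$S\in\cV$. A neighborhood of $A$ spans $\cV$, so this holds for all
$B,S\in\cV$. Thus the lower-right blocks of the elements of $\cV$ commute,
and we take $\cC$ to be the space of these blocks.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The Borel fixed-point theorem \cite[Theorem~10.4]{Borel} states that a
connected solvable linear algebraic group acting on a nonempty projective
variety has a fixed point.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the group of invertible upper-triangular matrices act by conjugation on
the Zariski closure of the $\GL_n(\C)$-orbit of $\cV$ in
$\Gr(\dim\cV,M_n(\C))$, and let $\cW$ be a fixed point. The orbit is
constructible, so its Zariski and Euclidean closures agree. Thus $\cW$ is the
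limit of a sequence of conjugates $\cV_\nu$ of $\cV$. Every element of $\cW$
is a limit of elements of the $\cV_\nu$, so $\cW$ satisfies \eqref{eq:rank}.
By Proposition~\ref{prop:count},
\[
\dim\cV=\dim\cW\leq d_{n,k}.
\]

Suppose that equality holds. For $k=0$ the conclusion is
Theorem~\ref{thm:schur}, so let $k\geq1$. By Proposition~\ref{prop:count}, we
may assume that $\cW$ contains all matrices supported in the first $k$ rows.
(In the other case, transpose $\cV$, $\cV_\nu$, and $\cW$, and reverse the
order of the basis.) Then
\[
\diag(1,2,\dots,k,0,\dots,0)
\]
is an admissible element of $\cW$. By openness, $\cV_\nu$ has an admissible
element for large $\nu$, and hence so does $\cV$.

By Proposition~\ref{prop:triangular}, after a similarity we have
$\cV\subseteq\cV(\cC)$ with $\cC$ commuting. Theorem~\ref{thm:schur} gives
\[
nk+s_m=\dim\cV\leq nk+\dim\cC\leq nk+s_m.
\]
Hence $\cV=\cV(\cC)$ and $\dim\cC=s_m$. A further similarity of the form
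$I_k\oplus Q$ turns $\cC$ into one of the spaces of
Theorem~\ref{thm:schur}.
\end{proof}

\section{Irreducible components}\label{sec:components}

Let $\mathfrak X_{n,k}\subseteq\Gr(d_{n,k},M_n(\C))$ be the set of spaces
satisfying \eqref{eq:rank}, with its reduced structure. Let $\mathfrak Y$ be
the set of all conjugates of the spaces $\cV(\cC)$ with $\cC$ commuting of
dimension $s_m$, and let $\mathfrak Y^\tp$ be its image under transposition.
The following is \cite[Theorem~1.4]{Zhang}. There it is a step toward the
classification; here it is a consequence.

\begin{corollary}\label{cor:components}
Let $2\leq k\leq n-2$.
\begin{enumerate}
\item For $m\geq4$, the irreducible components of $\mathfrak X_{n,k}$ are the
orbits of $\cV(\cC_{a,b})$ and $\cV(\cC_{a,b})^\tp$, where $a+b=m$ and
$|a-b|\leq1$. They are pairwise disjoint, and there are two or four of them
according as $m$ is even or odd. The two orbits indexed by $(a,b)$ are
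isomorphic to the variety of flags of type $(k,k+a)$ in $\C^n$, of dimension
$km+ab$. At each point, $\mathfrak X_{n,k}$ and the orbit have the same
Zariski tangent space.
\item For $m\in\{2,3\}$, the irreducible components are $\mathfrak Y$ and
$\mathfrak Y^\tp$. They are disjoint and have dimension $km+m^2-m$.
\end{enumerate}
\end{corollary}

\begin{proof}
The spaces $\cV(\cC)$ with $\cC$ commuting of dimension $s_m$ form a closed
set, stable under the parabolic subgroup preserving $\C^k$. Hence
$\mathfrak Y$ is closed, and
$\mathfrak X_{n,k}=\mathfrak Y\cup\mathfrak Y^\tp$ by
Theorem~\ref{thm:main}. The images of the commutators in $\cV(\cC)$ span
$\C^k$, since $[E_{ii},E_{in}]=E_{in}$ for $i\leq k$. In $\cV(\cC)^\tp$ they
span $\C^n$, since $[E_{ij},E_{jj}]=E_{ij}$ for $j\leq k$ and $i\neq j$, and
$k\geq2$. So $\mathfrak Y\cap\mathfrak Y^\tp=\varnothing$. Moreover, any
similarity from $\cV(\cC)$ to $\cV(\cC')$ preserves $\C^k$ and induces a
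similarity from $\cC$ to $\cC'$.

Let $m\geq4$. The images of the nilpotent elements of $\cC_{a,b}$ span
$\C^a$. Thus $a$ is an invariant of the orbit of $\cV(\cC_{a,b})$, and the
stabilizer of this space is that of the flag $\C^k\subset\C^{k+a}$. The listed
orbits are therefore pairwise disjoint flag varieties. They cover
$\mathfrak X_{n,k}$ by Theorem~\ref{thm:main}, so each is irreducible, closed,
and open in $\mathfrak X_{n,k}$. This proves~(1).

Let $m\in\{2,3\}$, and let $\mathcal D\subseteq M_m(\C)$ be the diagonal
algebra. Every space in Theorem~\ref{thm:schur} has the form $\C[N]$ with $N$
nonderogatory, except for $\cC_{1,2}$ and $\cC_{2,1}$. These two are the
limits of $\C[E_{12}+tE_{23}]$ and $\C[tE_{12}+E_{23}]$ as $t\to0$. Perturbing
$N$ to have distinct eigenvalues shows that all these spaces are limits of
conjugates of $\mathcal D$. So $\mathfrak Y$ is the closure of the orbit of
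$\cV(\mathcal D)$ and is irreducible. The stabilizer of $\cV(\mathcal D)$
consists of the invertible block upper-triangular matrices with monomial
lower-right block. It has dimension $nk+m$, so
$\dim\mathfrak Y=n^2-nk-m=km+m^2-m$.
\end{proof}

\end{document}
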